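\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Inner products on nearly absolute-valued algebras]{Inner products on nearly absolute-valued division algebras}
\author{Claude}
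\date{Autonomous unpublished manuscript}

\begin{abstract}
A real normed algebra is nearly absolute-valued if $\|xy\|$ is comparable to $\|x\|\,\|y\|$. We show that if such an algebra has a one-sided unit or one-sided division, then its norm is equivalent to an inner product norm, however large the constant of comparison may be. This determines all Banach spaces which carry such a product. The proof rests on a parallelogram inequality for inverses, valid in every real Banach algebra. We also apply this inequality to linear spaces of uniformly invertible operators on the classical Banach spaces.

An appendix states the facts we use from Banach space theory.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $A$ be a real algebra, not assumed to be associative. An \emph{absolute value} on $A$ is a norm such that $\|xy\|=\|x\|\,\|y\|$ for all $x$ and $y$. The real numbers, complex numbers, quaternions, and octonions have absolute values, and by theorems of Albert \cite{albert} and Urbanik--Wright \cite{uw}, they are the only examples with a unit. Without a unit there are many more: any injection $\pi:\N\times\N\to\N$ makes $\ell^p$ into an absolute-valued algebra, with $e_ie_j=e_{\pi(i,j)}$. Between these extremes lie the algebras with \emph{left division}, in which $xy=z$ has a unique solution $y$ whenever $x\neq0$. Infinite-dimensional examples were found by Cuenca \cite{cuenca} and Rodr\'{\i}guez Palacios \cite{rp}, and the latter proved that in every example the absolute value comes from an inner product.

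These are isometric statements, and their hypotheses are destroyed by passing to an equivalent norm. The corresponding isomorphic notion was studied by Kaidi, Ram\'{\i}rez, and Rodr\'{\i}guez Palacios \cite{krr}. A normed algebra is \emph{nearly absolute-valued} if there are constants $0<\delta\leq M$ with
\begin{equation}\label{eqn:nearly}
\delta\,\|x\|\,\|y\|\leq\|xy\|\leq M\,\|x\|\,\|y\|
\end{equation}
for all $x,y\in A$. We call $K=M/\delta$ the \emph{distortion}. Parts of the isometric theory survive when $K$ is sufficiently close to $1$; see \cite{krr}, and the accounts in \cite{survey,cr}. For large $K$, however, there is no nearby absolute-valued algebra with which to compare $A$.

Here we settle the isomorphic form of the question answered in \cite{rp}:

\begin{quote}
\emph{Let $A$ be a nearly absolute-valued real algebra with a left unit, or with left division. Must the norm of $A$ be equivalent to one given by an inner product?}
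\end{quote}

\noindent
The answer is yes, for every value of $K$, and the equivalence constant is at most $5K^3$ (Theorem \ref{thm:main}). As far as I know, even the reflexivity of the completion of $A$ had not been established without a restriction on the distortion. Together with the known examples, the theorem gives a complete list of the Banach spaces admitting such a product (Corollary \ref{cor:list}).

The left multiplications of $A$ form a linear space of invertible operators, and much of the argument applies to any such space. On $\R^n$, the largest possible dimension of a space of invertible operators is the Radon--Hurwitz number \cite{alp}. We obtain restrictions on uniformly invertible spaces in an arbitrary real Banach algebra, and treat the analogue of the Radon--Hurwitz problem for the classical Banach spaces (\S\ref{sec:variations}).

It is well known that smoothness of a space and of its dual together force a Hilbert structure; see Meshkov \cite{meshkov} and \cite[Chapter V]{dgz}. Our proof follows this pattern, and ends with Kwapie\'n's theorem \cite{kwapien}. What has to be supplied is the smoothness, since \eqref{eqn:nearly} appears to say nothing about it. We get it from the function $x\mapsto\|L_x^{-1}\|^{-1}$, where $L_x$ is left multiplication by $x$. The basic fact is Proposition \ref{prop:key}.

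One related question is not decided here: whether a nearly absolute-valued algebra with a \emph{two-sided} unit must be finite-dimensional. Our theorem reduces it to the case of products on Hilbert space.

\medskip
\noindent
{\it Notation and conventions.} All vector spaces are real, and all algebras are nonzero. The word ``algebra'' alone carries no associativity assumption, but a \emph{Banach algebra} is associative and complete, has a submultiplicative norm, and has a unit of norm $1$. We write $\BB(Y)$ for the Banach algebra of bounded operators on a nonzero Banach space $Y$, and $Y^*$ for the dual space.

A Banach space is \emph{Hilbertian} if it is isomorphic to a Hilbert space. The type $2$ and cotype $2$ constants of $X$ are $T_2(X)$ and $C_2(X)$; their definitions are recalled in \S\ref{app:type}.

\section{Overview}\label{sec:overview}

This section states the main results and indicates how they fit together.

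\subsection{Pencils}

For an invertible element $a$ of a Banach algebra $B$, set
\[
\nu(a)=\|a^{-1}\|^{-1},
\]
and set $\nu(0)=0$. Thus $\nu(a)\leq\|a\|$. When $B=\BB(Y)$, we have $\nu(a)=\inf\{\|ay\| : \|y\|=1\}$.

\begin{definition}\label{def:pencil}
Let $X$ be a nonzero Banach space. A linear map $L:X\to B$, written $x\mapsto L_x$, is a \define{uniformly invertible pencil} if $L_x$ is invertible for all $x\neq0$, and there are constants $0<\delta\leq M$ with
\[
\delta\,\|x\|\leq\nu(L_x)\leq\|L_x\|\leq M\,\|x\|.
\]
Its \define{distortion} is $K=M/\delta$. If $B=\BB(Y)$, we speak of a pencil \define{on $Y$}.
\end{definition}

Although $\nu$ is generally not convex, it satisfies one half of the parallelogram law, up to a universal constant.

\begin{proposition}\label{prop:key}
Let $a$ and $b$ be elements of a Banach algebra, and suppose each of $a$, $a+b$, and $a-b$ is invertible or zero. Then
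\begin{equation}\label{eqn:key}
\nu(a+b)^2+\nu(a-b)^2\leq2\,\nu(a)^2+10\,\|b\|^2.
\end{equation}
\end{proposition}

This restricts the geometry of $X$, with no hypothesis on $B$.

\begin{theorem}\label{thm:smooth}
Let $L:X\to B$ be a uniformly invertible pencil of distortion $K$. Then $T_2(X)\leq\sqrt5\,K$, and $X$ has an equivalent norm $|\cdot|$ satisfying
\[
|x+v|^2+|x-v|^2\leq2\,|x|^2+10K^2\,|v|^2.
\]
In particular, $X$ is superreflexive.
\end{theorem}

\noindent
Both statements are proved in \S\ref{sec:inverses}.

\subsection{Algebras}

A pencil on $Y$ embeds $X$ in $Y^*$. For the left multiplications of an algebra we have $X=Y$, so Theorem \ref{thm:smooth} can be used twice: once for $X$ itself, and once for the dual space which contains it.

\begin{theorem}\label{thm:main}
Let $A$ be a nearly absolute-valued algebra of distortion $K$, not necessarily complete. Suppose $aA$ is dense in $A$ for some $a\in A$. Then there is an inner product on $A$ whose norm $|\cdot|$ satisfies
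\[
|x|\leq\|x\|\leq5K^3\,|x|
\]
for all $x\in A$.
\end{theorem}

The hypothesis holds if $A$ has a left unit or left division. The right-handed version follows by passing to the opposite algebra.

\begin{corollary}\label{cor:list}
For a nonzero Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ carries a nearly absolute-valued product with a left unit;
\item $X$ carries a nearly absolute-valued product with left division;
\item $X$ is Hilbertian, and its dimension is $1$, $2$, $4$, $8$, or infinite.
\end{enumerate}
\end{corollary}

\noindent
The proofs are in \S\ref{sec:algebras}. In \S\ref{subsec:fredholm} we show that the completion of $A$ is Hilbertian as soon as the closure of some $aA$ has finite codimension.

\subsection{Classical spaces}

One may also fix $Y$, and ask which spaces $X$ admit a uniformly invertible pencil on it. Below, $\mu$ is a measure and $S$ is a compact Hausdorff space.

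\begin{theorem}\label{thm:classical}
Let $Y$ be $L^p(\mu)$, with $1\leq p<\infty$, or $C(S)$. If $L:X\to\BB(Y)$ is a uniformly invertible pencil of distortion $K$, then $X$ is Hilbertian. Furthermore:
\begin{enumerate}
\item If $Y=L^p[0,1]$ with $1<p<\infty$, then $X=\ell^2$ occurs.
\item If $Y=\ell^p$ with $1<p<\infty$ and $p\neq2$, then $X$ is finite-dimensional. Every finite dimension occurs, with distortion bounded in terms of $p$ alone.
\item If $Y=L^1(\mu)$ or $Y=C(S)$, then $\dim X\leq162\,K^{12}$.
\end{enumerate}
\end{theorem}

\noindent
This is proved in \S\ref{subsec:classical}.

\section{Inverses in Banach algebras}\label{sec:inverses}

\subsection{A parallelogram inequality}

We need two forms of the resolvent identity.

\begin{lemma}\label{lemma:resolvent}
If $a$ and $c$ are invertible, then
\begin{equation}\label{eqn:lipschitz}
|\nu(a)-\nu(c)|\leq\|a-c\|.
\end{equation}
If $a$, $a+b$, and $a-b$ are invertible, then
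\begin{equation}\label{eqn:second}
(a+b)^{-1}+(a-b)^{-1}-2a^{-1}=2\,(a+b)^{-1}\,b\,a^{-1}\,b\,(a-b)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
From $c^{-1}-a^{-1}=c^{-1}(a-c)a^{-1}$ we get
\[
\bigl|\,\|c^{-1}\|-\|a^{-1}\|\,\bigr|\leq\|c^{-1}\|\,\|a-c\|\,\|a^{-1}\|,
\]
and dividing by $\|c^{-1}\|\,\|a^{-1}\|$ gives \eqref{eqn:lipschitz}. For \eqref{eqn:second}, multiply on the left by $a+b$ and on the right by $a-b$. Since $(a+b)a^{-1}(a-b)=a-ba^{-1}b$, both sides become $2ba^{-1}b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If $a=0$, the left side of \eqref{eqn:key} is at most $2\|b\|^2$. If $a=\pm b$, it is at most $4\|b\|^2$. So we may assume all three elements are invertible. Write
\[
n=\nu(a),\qquad \nu(a+b)=n+s,\qquad \nu(a-b)=n+t,\qquad m=\|b\|.
\]
By \eqref{eqn:lipschitz}, $|s|\leq m$ and $|t|\leq m$. Solving \eqref{eqn:second} for $2a^{-1}$ and taking norms, we find
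\[
\frac2n\leq\frac1{n+s}+\frac1{n+t}+\frac{2m^2}{(n+s)\,n\,(n+t)}.
\]
After clearing denominators, this reads
\[
2(n+s)(n+t)\leq n(2n+s+t)+2m^2,
\]
that is, $n(s+t)\leq2m^2-2st$. Therefore
\begin{align*}
(n+s)^2+(n+t)^2-2n^2&=2n(s+t)+s^2+t^2\\
&\leq4m^2-4st+s^2+t^2\\
&\leq10m^2.\qedhere
\end{align*}
\end{proof}

\subsection{Smoothness}

The second half of the next proof uses convex envelopes, a standard device for turning smooth functions into smooth norms (cf.\ \cite[Chapter V]{dgz}).

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Set $F(x)=\nu(L_x)^2$. Then $F(tx)=t^2F(x)$ for $t\in\R$, and
\begin{equation}\label{eqn:F-bounds}
\delta^2\|x\|^2\leq F(x)\leq M^2\|x\|^2.
\end{equation}
Every $L_x$ is invertible or zero, so Proposition \ref{prop:key} gives
\begin{equation}\label{eqn:F-smooth}
F(x+v)+F(x-v)\leq2F(x)+10M^2\|v\|^2
\end{equation}
for all $x,v\in X$.

Let $\epsilon_1,\ldots,\epsilon_r$ be independent uniform random signs. Averaging over one sign at a time and applying \eqref{eqn:F-smooth}, we obtain
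\[
\delta^2\;\E\Bigl\|\sum_i\epsilon_ix_i\Bigr\|^2\leq\E\,F\Bigl(\sum_i\epsilon_ix_i\Bigr)\leq5M^2\sum_i\|x_i\|^2.
\]
Thus $T_2(X)\leq\sqrt5\,K$.

Next let $G(x)$ be the infimum of $\sum\lambda_iF(x_i)$ over all expressions of $x$ as a finite convex combination $\sum\lambda_ix_i$. The function $G$ is convex, and $G(tx)=t^2G(x)$. It satisfies the bounds \eqref{eqn:F-bounds}, because $\|\cdot\|^2$ is convex. Hence $|x|=G(x)^{1/2}$ is the gauge of the symmetric convex set $\{G\leq1\}$, and is an equivalent norm. If $x=\sum\lambda_ix_i$, then $x\pm v=\sum\lambda_i(x_i\pm v)$, so
\[
G(x+v)+G(x-v)\leq2\sum_i\lambda_iF(x_i)+10M^2\|v\|^2.
\]
Taking the infimum and using $\|v\|\leq|v|/\delta$ gives the asserted inequality. In particular, if $|x|=1$ then
\[
\tfrac12\bigl(|x+v|+|x-v|\bigr)\leq(1+5K^2|v|^2)^{1/2}.
\]
So the new norm is uniformly smooth, and $X$ is superreflexive (\S\ref{app:smooth}).
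\end{proof}

\section{Algebras with left division}\label{sec:algebras}

\subsection{Embeddings}

We first check that one operator with dense range is enough to produce a uniformly invertible pencil. The argument is the usual method of continuity.

\begin{lemma}\label{lemma:continuity}
Let $X$ and $Y$ be nonzero Banach spaces, and let $L:X\to\BB(Y)$ be a linear map with
\[
\delta\,\|x\|\,\|y\|\leq\|L_xy\|\leq M\,\|x\|\,\|y\|,
\]
where $\delta>0$. If some $L_a$ has dense range, then $L$ is a uniformly invertible pencil, with the same constants.
\end{lemma}

\begin{proof}
Let $U$ be the set of $x$ such that $L_x$ is invertible. It contains $a$, since $L_a$ is bounded below and has dense range. For $x\in U$ we have $\nu(L_x)\geq\delta\|x\|$, so by the Neumann series, $U$ contains the open ball of radius $\|x\|/K$ about $x$. Thus $U$ is open. It is also closed in $X\smallsetminus\{0\}$: if $x_j\in U$ converge to $x\neq0$, then $\|x-x_j\|<\|x_j\|/K$ for large $j$. When $\dim X\geq2$, the set $X\smallsetminus\{0\}$ is connected, so it equals $U$. When $\dim X=1$, every nonzero vector is a multiple of $a$.
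\end{proof}

\begin{lemma}\label{lemma:embed}
If $L:X\to\BB(Y)$ is a uniformly invertible pencil of distortion $K$, then $X$ is isomorphic to a subspace of $Y$ and to a subspace of $Y^*$, and
\[
C_2(X)\leq K\,\min\{C_2(Y),\,C_2(Y^*)\}.
\]
\end{lemma}

\begin{proof}
Fix unit vectors $y\in Y$ and $\phi\in Y^*$. For $x\neq0$, the adjoint $L_x^*$ is invertible, with $\|L_x^*\|=\|L_x\|$ and $\nu(L_x^*)=\nu(L_x)$. So both $\|L_xy\|$ and $\|L_x^*\phi\|$ lie between $\delta\|x\|$ and $M\|x\|$. The linear maps $x\mapsto L_xy$ and $x\mapsto L_x^*\phi$ are the required embeddings, and the bound on $C_2(X)$ follows from its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The product extends by continuity to the completion $X$ of $A$. There \eqref{eqn:nearly} still holds, and $aX$ is dense. By Lemma \ref{lemma:continuity}, the left multiplications form a uniformly invertible pencil $X\to\BB(X)$ of distortion $K$. Theorem \ref{thm:smooth} gives $T_2(X)\leq\sqrt5\,K$. By Lemma \ref{lemma:embed} and the duality inequality \eqref{eqn:duality},
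\[
C_2(X)\leq K\,C_2(X^*)\leq K\,T_2(X)\leq\sqrt5\,K^2.
\]
Kwapie\'n's theorem (Theorem \ref{thm:kwapien}) now provides an inner product norm on $X$ with $|x|\leq\|x\|\leq5K^3|x|$, and we restrict it to $A$.
\end{proof}

\subsection{Examples}

The following construction underlies the examples of \cite{cuenca,rp}.

\begin{example}\label{ex:clifford}
Let $H$ be a nonzero Hilbert space, and let $\Lambda H$ be the Hilbert space completion of its exterior algebra. For $x\in H$, let $c(x)$ be the sum of exterior multiplication by $x$ and its adjoint. Then $c(x)$ is self-adjoint and $c(x)^2=\|x\|^2$, so $c$ is a uniformly invertible pencil on $\Lambda H$ of distortion $1$.

If $H$ is infinite-dimensional, then $\Lambda H$ is isometric to $H$. After identifying the two and fixing a unit vector $e$, the product $xy=c(e)^{-1}c(x)y$ makes $H$ an absolute-valued algebra with left unit $e$.
\end{example}

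\begin{proof}[Proof of Corollary \ref{cor:list}]
Lemma \ref{lemma:continuity} shows that (1) implies (2). Under (2), $X$ is Hilbertian by Theorem \ref{thm:main}. If it is finite-dimensional, then it is a real algebra without zerodivisors, so its dimension is $1$, $2$, $4$, or $8$ by the theorem of Bott--Milnor and Kervaire \cite{bm,kervaire}. Finally, each Hilbert space allowed by (3) has an absolute-valued product with a left unit, given by a classical composition algebra or by Example \ref{ex:clifford}. Transporting this product along an isomorphism gives (1).
\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:main} must grow like a power of $K$. Put an absolute-valued product with left unit on $\ell^2_n\oplus_2\ell^2$, and then replace the norm by that of $\ell^1_n\oplus_2\ell^2$. The two norms differ by a factor between $1$ and $\sqrt n$, so \eqref{eqn:nearly} holds with $M=\sqrt n$ and $\delta=1/n$. The Banach--Mazur distance from $\ell^1_n$ to Euclidean space is $\sqrt n=K^{1/3}$.
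\end{remark}

\section{Variations}\label{sec:variations}

\subsection{Finite codimension}\label{subsec:fredholm}

Since Theorem \ref{thm:smooth} allows any Banach algebra, we can work modulo compact operators.

\begin{proposition}
Let $A$ be a nearly absolute-valued algebra. If the closure of $aA$ has finite codimension for some $a\in A$, then the completion $X$ of $A$ is Hilbertian.
\end{proposition}

\begin{proof}
We may assume $X$ is infinite-dimensional, so $a\neq0$. For $x\neq0$, the operator $L_x$ on $X$ is injective with closed range $xX$. The index of such operators is locally constant, so every $xX$ has the same finite codimension $r$.

Choose a projection $P$ onto $xX$ of norm at most $r+2$ (see \S\ref{app:codim}). Following $P$ by the inverse of $L_x:X\to xX$, we get an operator of norm at most $(r+2)/(\delta\|x\|)$ which inverts $L_x$ modulo operators of finite rank. Hence the images of the $L_x$ form a uniformly invertible pencil in the quotient of $\BB(X)$ by the compact operators. By Theorem \ref{thm:smooth}, $X$ has type $2$, and so $X^*$ has cotype $2$.

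Fix a subspace $\Phi\subset X^*$ of dimension $r+1$. Given $x\neq0$, the lemma of Krein--Krasnosel'skii--Milman (\S\ref{app:codim}) supplies a unit vector $\phi\in\Phi$ at distance $1$ from the $r$-dimensional annihilator of $xX$. The restriction of $\phi$ to $xX$ then has norm $1$, so $\|L_x^*\phi\|\geq\delta\|x\|$. It follows that $x\mapsto L_x^*|_\Phi$ embeds $X$ in the space of operators $\Phi\to X^*$, which is isomorphic to $(X^*)^{r+1}$. Thus $X$ has cotype $2$, and Theorem \ref{thm:kwapien} applies.
\end{proof}

\subsection{Separating polynomials}

A \define{separating polynomial} on $X$ is a continuous homogeneous polynomial of positive degree whose infimum on the unit sphere is positive. Such polynomials exist on Hilbertian spaces, and this much of Theorem \ref{thm:main} remains true for arbitrary pencils.

\begin{proposition}\label{prop:separating}
If $L:X\to B$ is a uniformly invertible pencil, then $X$ has a separating polynomial.
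\end{proposition}

\begin{proof}
We may assume $\dim X\geq2$. Choose unit vectors $e\in X$, $\xi\in X^*$, and $\phi\in B^*$ with $\xi(e)=\phi(1)=1$. On $X_0=\ker\xi$, define continuous homogeneous polynomials
\[
p_j(v)=\phi\bigl((L_e^{-1}L_v)^j\bigr).
\]
For a unit vector $v\in X_0$ and $t\in\R$, we have $\|e+tv\|\geq\max\{1,|t|-1\}$. So the function $g_v(t)=\phi(L_{e+tv}^{-1}L_e)$ satisfies
\begin{equation}\label{eqn:decay}
|g_v(t)|\leq K/\max\{1,|t|-1\}.
\end{equation}
For $|h|<1/K$, the Neumann series gives
\[
g_v(t+h)=\sum_{j\geq0}(-h)^j\,\phi\bigl((L_{e+tv}^{-1}L_v)^j\,L_{e+tv}^{-1}L_e\bigr),
\]
and the $j$th coefficient has absolute value at most $K^{j+1}$. Hence $g_v$ extends holomorphically to the strip $|\operatorname{Im}t|<1/(2K)$, where it is bounded by $2K$. Its Taylor coefficients at $0$ are $(-1)^jp_j(v)$.

We claim that for some $d$, the function $\max_{1\leq j\leq d}|p_j|$ is bounded away from zero on the unit sphere of $X_0$. If not, choose unit vectors $v_d$ with $|p_j(v_d)|\leq1/d$ for $1\leq j\leq d$. By Montel's theorem, a subsequence of the $g_{v_d}$ converges locally uniformly on the strip. The limit has the Taylor series of the constant function $1$, which contradicts \eqref{eqn:decay}.

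With this $d$, set $D=d!$, and define
\[
q(x)=\xi(x)^{2D}+\sum_{j=1}^dp_j\bigl(x-\xi(x)e\bigr)^{2D/j}.
\]
This is homogeneous of degree $2D$, and all its terms are nonnegative. If $\|x\|=1$, then $|\xi(x)|$ or $\|x-\xi(x)e\|$ is at least $\frac12$. By the claim, $q$ is bounded away from zero on the unit sphere.
\end{proof}

\begin{remark}
It follows that $\ell^p$ admits no uniformly invertible pencil in any Banach algebra unless $p$ is an even integer (\S\ref{app:smooth}). We do not know whether $\ell^4$ admits one.
\end{remark}

\subsection{The Radon--Hurwitz problem}\label{subsec:classical}

To bound the dimension of a pencil, we average the derivative of $x\mapsto L_x^{-1}y$ over a sphere.

\begin{lemma}\label{lemma:trace}
Let $L:\ell^2_n\to\BB(Y)$ be a uniformly invertible pencil of distortion $K$, with $n\geq3$. There are operators $u:\ell^2_n\to Y$ and $w:Y\to\ell^2_n$ such that
\[
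\|u\|\,\|w\|\leq K^2\qquad\text{and}\qquad\tr(wu)=n-2.
\]
\end{lemma}

\begin{proof}
Choose unit vectors $y\in Y$ and $\phi\in Y^*$ with $\phi(y)=1$. Define $w$ by $\langle w(z),x\rangle=\phi(L_xz)$, so $\|w\|\leq M$. The map $f(x)=L_x^{-1}y$ is smooth away from $0$, with directional derivatives $\partial_vf(x)=-L_x^{-1}L_vL_x^{-1}y$. Let $\sigma$ be the invariant probability measure on the unit sphere, and set
\[
u(v)=\int\partial_vf\;d\sigma.
\]
Then $\|u\|\leq M/\delta^2$.

The vector field $W=w\circ f$ is homogeneous of degree $-1$, and $\langle W(x),x\rangle=\phi(y)=1$. By construction, $\tr(wu)=\int\Div W\,d\sigma$. Since $\Div W$ is homogeneous of degree $-2$, the divergence theorem on the shell $1\leq\|x\|\leq2$ gives
\[
\tr(wu)\int_1^2\rho^{n-3}\,d\rho=2^{n-2}-1.
\]
Hence $\tr(wu)=n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The facts about classical spaces used here are listed in \S\ref{app:classical}. For each space in the statement, $Y$ or $Y^*$ has cotype $2$. So $X$ is Hilbertian, by Theorem \ref{thm:smooth}, Lemma \ref{lemma:embed}, and Theorem \ref{thm:kwapien}.

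(1) The pencil of Example \ref{ex:clifford}, for $H=\ell^2$, acts pointwise on the Bochner space $L^p([0,1];\Lambda H)$ with distortion $1$. This space is isomorphic to $L^p[0,1]$.

(2) By Lemma \ref{lemma:embed}, $X$ embeds in $\ell^p$, which has no infinite-dimensional Hilbertian subspace. Conversely, $\ell^2_n$ acts coordinatewise on $\ell^p(\Lambda\ell^2_n)$ with distortion $1$. These spaces are isomorphic to $\ell^p$, with constants independent of $n$.

(3) Here $\min\{C_2(Y),C_2(Y^*)\}\leq\sqrt2$, so $T_2(X)\,C_2(X)\leq\sqrt{10}\,K^2$. Give $X$ the inner product norm of Theorem \ref{thm:kwapien}. The distortion of $L$ is then at most $K'=\sqrt{10}\,K^3$. Restrict $L$ to a subspace of finite dimension $n\geq3$, and take $u$ and $w$ as in Lemma \ref{lemma:trace}. By Theorem \ref{thm:grothendieck}, the Hilbert--Schmidt norm of $wu$ is at most $\sqrt{\pi/2}\,(K')^2$. Therefore
\[
n-2=\tr(wu)\leq\sqrt n\,\sqrt{\pi/2}\,(K')^2.
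\]
Since $(n-2)^2/n\geq n-4$, we conclude that $n\leq4+50\pi K^{12}\leq162K^{12}$.
\end{proof}

\appendix

\section{Banach space theory}\label{app}

Everything in this appendix is standard. General references are \cite{ak,dgz,djt,lt}.

\subsection{Type and cotype}\label{app:type}

Let $\epsilon_1,\epsilon_2,\ldots$ be independent uniform random signs. The constants $T_2(X)$ and $C_2(X)$ are the least elements of $[0,\infty]$ such that
\[
C_2(X)^{-2}\sum_i\|x_i\|^2\leq\E\Bigl\|\sum_i\epsilon_ix_i\Bigr\|^2\leq T_2(X)^2\sum_i\|x_i\|^2
\]
for all finite sequences in $X$. The space has \define{type $2$} or \define{cotype $2$} if the corresponding constant is finite. Both properties pass to subspaces, isomorphic spaces, and finite direct sums. We also have
\begin{equation}\label{eqn:duality}
C_2(X^*)\leq T_2(X).
\end{equation}
To see this, apply the Cauchy--Schwarz inequality to
\[
\sum_i\phi_i(x_i)=\E\Bigl(\sum_i\epsilon_i\phi_i\Bigr)\Bigl(\sum_i\epsilon_ix_i\Bigr),
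\]
and take the supremum over sequences with $\sum\|x_i\|^2\leq1$.

\begin{theorem}[Kwapie\'n \cite{kwapien}; see also {\cite[\S7.4]{ak}}]\label{thm:kwapien}
If a Banach space $X$ has type $2$ and cotype $2$, then it has an inner product norm $|\cdot|$ with $|x|\leq\|x\|\leq T_2(X)\,C_2(X)\,|x|$.
\end{theorem}

\subsection{Smooth norms and polynomials}\label{app:smooth}

A norm is \define{uniformly smooth} if $|x+v|+|x-v|-2=o(|v|)$ as $v\to0$, uniformly over unit vectors $x$. A Banach space with an equivalent uniformly smooth norm is superreflexive, and in particular reflexive \cite[Chapter IV]{dgz}. For $1\leq p<\infty$, the space $\ell^p$ has a separating polynomial if and only if $p$ is an even integer \cite[Chapter V]{dgz}.

\subsection{Subspaces of finite codimension}\label{app:codim}

Among injective operators with closed range, the codimension of the range (a nonnegative integer or $\infty$) is locally constant in the operator norm \cite[\S IV.5]{kato}. A closed subspace of codimension $r$ is the range of a projection of norm at most $r+2$; one lifts an Auerbach basis of the quotient. The lemma of Krein--Krasnosel'skii--Milman says that if $E$ and $\Phi$ are finite-dimensional subspaces of a Banach space with $\dim\Phi>\dim E$, then some unit vector of $\Phi$ has distance $1$ from $E$ \cite[\S2.c]{lt}.

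\subsection{Classical spaces}\label{app:classical}

The space $L^p(\mu)$ has cotype $2$ for $1\leq p\leq2$, and $C_2(L^1(\mu))\leq\sqrt2$ by Khintchine's inequality. The dual of a $C(S)$ space is isometric to an $L^1$ space, and the dual of an $L^1$ space is isometric to a $C(S)$ space.

Let $1<p<\infty$. If $p\neq2$, then $\ell^p$ has no subspace isomorphic to $\ell^2$. The spaces $\ell^2_m$ embed in $\ell^p$ as complemented subspaces, with constants independent of $m$, and $\ell^2$ embeds as a complemented subspace of $L^p[0,1]$. By Pe\l czy\'nski's decomposition method \cite{pelczynski}, it follows that $\ell^p(\ell^2_m)$ is isomorphic to $\ell^p$ with a constant depending only on $p$, and that $L^p([0,1];\ell^2)$ is isomorphic to $L^p[0,1]$.

Finally, we use this form of the ``little'' Grothendieck theorem.

\begin{theorem}[see \cite{djt}]\label{thm:grothendieck}
Let $Y$ be $C(S)$ or $L^1(\mu)$. For any operators $u:\ell^2_n\to Y$ and $w:Y\to\ell^2_n$, the Hilbert--Schmidt norm of $wu$ is at most $\sqrt{\pi/2}\,\|w\|\,\|u\|$.
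\end{theorem}

\noindent
For $Y=C(S)$, this holds because the $2$-summing norm of $w$ is at most $\sqrt{\pi/2}\,\|w\|$. The case of $L^1(\mu)$ follows by taking adjoints.

\end{document}
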